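# A shorter proof of the classification of edge-primitive 2-arc-transitive graphs with soluble edge stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the Han–Liao–Lu classification of edge-primitive 2-arc-transitive graphs with soluble edge stabilisers. It makes one pass through the list of soluble maximal subgroups, and it needs neither Trofimov's theorem nor a computer calculation. It also corrects the classification: the Gewirtz graph must be added, and two Baby Monster entries do not occur.

## 1. Introduction

Giudici and Li [GL] began the systematic study of edge-primitive graphs. Li and Zhang [LZ] listed the soluble maximal subgroups of almost simple groups and classified the edge-primitive 4-arc-transitive graphs. Lu [Lu] reduced the 2-arc-transitive case to almost simple groups. Han, Liao and Lu [HLL] then obtained the following theorem, up to the corrections below. Theirs is the only earlier proof I know.

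**Theorem.** *Let $\Gamma$ be a finite graph of valency $d\ge6$. Let $G\le\operatorname{Aut}\Gamma$ be almost simple, primitive on edges and transitive on 2-arcs. Suppose that the edge stabiliser $K=G_{\{u,v\}}$ is soluble, and put $H=G_v$. Then either $G$ is transitive on 4-arcs, or $(G,K,H,d)$ is in Table 1.*

We use Atlas notation, with $L^+=L$, $L^-=U$ and $e=(2,q-1)$.

**Table 1.**

| | $G$ | $K$ | $H$ | $d$ |
|---|---|---|---|---|
|1|$L_4(2).2$|$2^4{:}S_4$|$2^3{:}SL_3(2)$|7|
|2|$L_5(2).2$|$[2^8]{:}S_3^2.2$|$2^6{:}(S_3\times SL_3(2))$|7|
|3|$F_4(2).2$|$[2^{22}]{:}S_3^2.2$|$[2^{20}].(S_3\times SL_3(2))$|7|
|4|$L_4(3).2$; $L_4(3).2^2$|$3^{1+4}{:}(2S_4.2)$; $3^{1+4}{:}(2S_4.2^2)$|$3^3{:}SL_3(3)$; $3^3{:}GL_3(3)$|13|
|5|$L_5(3).2$|$[3^8]{:}(2S_4)^2.2$|$3^6.2S_4.SL_3(3)$|13|
|6|$L_2(q).[o]$|$D_{2(q-1)/e}.[o]$|$([q]{:}\frac{q-1}e).[o]$|$q$|
|7|$Sz(q).o$|$D_{2(q-1)}.o$|$([q]{:}(q-1)).o$|$q$|
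|8|$L_2(19)$, $PGL_2(11)$|$D_{20}$|$A_5$|6|
|9|$PGL_2(9)$; $M_{10}$; $P\Gamma L_2(9)$|$D_{20}$; $5{:}4$; $10{:}4$|$A_5$; $A_5$; $S_5$|6|
|10|$L_3^\epsilon(q)$; $L_3^\epsilon(q).2$|$3^2{:}Q_8$; $3^2{:}Q_8.2$|$L_2(9)$; $PGL_2(9)$|10|
|11|$L_3(4).O$, $O\le2^2$|$3^2{:}Q_8.O$|$A_6.O$|10|
|12|$L_3(3).2$|$GL_2(3){:}2$|$3^2{:}GL_2(3)$|9|
|13|$M_{11}$|$3^2{:}Q_8.2$|$M_{10}$|10|
|14|$HS.2$, $Ru$|$5^{1+2}{:}[2^5]$|$U_3(5){:}2$|126|
|15|$S_7$, $S_{11}$, $J_1$, $J_3.2$, $O'N.2$, $\mathbb M$|$r{:}(r-1)$|$L_2(r)$|$r+1$|
|16|$J_1$|$7{:}6$|$2^3{:}7{:}3$|8|

In rows 6 and 7, $o=|G:\operatorname{soc}G|$ and $[q]$ is elementary abelian. In row 10, $q$ is prime and $\epsilon q\equiv4,16,31,34\pmod{45}$. In row 15, $r=7,11,11,19,31,41$ respectively. In row 4, $K$ is the stabiliser of an incident point–plane pair, as in [HLL]; we leave its top extension unspecified. The entry of [HLL] for $M_{10}$ with $d=9$ is part of row 6.

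**Corrections.** Row 11 is absent from [HLL], and the theorem is false without it. The group $L_3(4)$ acts on the Gewirtz graph with vertex stabiliser $A_6$, which is 2-transitive on the ten neighbours. The edge stabiliser is the maximal subgroup $3^2{:}Q_8$ of index 280 [At, Br].

Conversely, [HLL] lists $K=19{:}18\times2$ and $K=23{:}11\times2$ in the Baby Monster $\mathbb B$. These lie properly in involution centralisers, so they are not maximal.

**What is simpler.** The proof in [HLL] splits into many cases according to the local action, and rescans the tables of [LZ] for each. It then searches lists of maximal subgroups for $H$. It also uses Trofimov's classification of locally projective stabilisers, Lu's classification for abelian arc stabilisers, theorems of Foulser and Zsigmondy, and GAP.

We use none of these last five ingredients. We translate the local action once into a few properties of $K$ (§3). One Borel–Tits argument handles all parabolic subgroups (§4). A degree bound and a count of root kernels handle almost all torus normalisers (§5). In the infinite families of Lie type, the only subgroup list we search for $H$ is Dickson's list for $L_2(q)$. Like [HLL], we rely on the classification of finite simple groups through Facts 2 and 4 below.

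## 2. Notation and quoted results

Assume the hypotheses of the theorem, and that $G$ is not 4-arc-transitive. Let $T=\operatorname{soc}G$, and write $X_0=X\cap T$ for $X\le G$. Put $B=H\cap K$ and fix $t\in K\setminus B$. Then $K$ is maximal, $G=TK$, $|K:B|=2$ and $|H:B|=d$.

Let $N$ be the kernel of $H$ on the neighbourhood $\Gamma(v)$. Put
$$\bar H=H/N,\qquad \bar B=B/N,\qquad Z=N\cap N^t.$$
The group $\bar H$ is 2-transitive with point stabiliser $\bar B$. The actions on $\Gamma(v)$ and $\Gamma(u)$ make **$B/Z$ a subdirect product of two copies of $\bar B$.**

**Fact 1** (Gardiner, Weiss; see [We]). If $Z\ne1$, then $\bar H$ has a normal subgroup $L_n(p^f)$ in its natural action, and $Z$ is a $p$-group. If also $n=2$, then $G$ is 4-arc-transitive.

**Fact 2** ([Cam, Tables 7.3, 7.4]). A 2-transitive group $\bar H$ of degree $d\ge6$ with soluble stabiliser $\bar B$ has one of three types, each with an associated prime $p$.

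- **(A)** $\bar H$ is affine and $d=p^f$. Either $\bar B\le\Gamma L_1(d)$, or $\bar B$ is *exceptional*. This means that $SL_2(3)\trianglelefteq\bar B$ with $d\in\{9,25,49,121,529\}$, or $2^{1+4}.5\trianglelefteq\bar B$ with $d=81$. For exceptional $\bar B$, the Fitting subgroup $F(\bar B')$ is a 2-group and $|\bar B:F(\bar B)|$ divides 6 or 20.
- **(R)** $\operatorname{soc}\bar H$ is $L_2(s)$, $U_3(s)$, $Sz(s)$ or ${}^2G_2(s)'$, with $s$ a power of $p$. Respectively, $d=s+1,\ s^3+1,\ s^2+1,\ s^3+1$. The group $\bar B/O_p(\bar B)$ is metacyclic. The stabiliser in the socle contains an element of order $c=\frac{s-1}{(2,s-1)},\ \frac{s^2-1}{(3,s+1)},\ s-1,\ s-1$ respectively.
- **(P)** $\bar H=L_3(p)$ and $\bar B=p^2{:}GL_2(p)$, with $(p,d)=(2,7)$ or $(3,13)$.

By Fact 1, $Z=1$ in types (A) and (R), and $Z$ is a $p$-group in type (P).

When $T$ has Lie type over $\mathbb F_q$, let $\ell$ be its characteristic and $k=\overline{\mathbb F}_\ell$. We regard $A_5$, $A_6$, $L_3(2)$, ${}^2G_2(3)'$, $A_8$, $G_2(2)'$, $U_4(2)$ as $L_2(5)$, $L_2(9)$, $L_2(7)$, $L_2(8)$, $L_4(2)$, $U_3(3)$, $PSp_4(3)$ respectively. We treat ${}^2F_4(2)'$ as sporadic.

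**Fact 3** ([GLS, §§2.6, 3.1], [Car, §2.8]). Let $T$ have Lie type.

- (a) (Borel–Tits.) If $X\le G$ and $O_\ell(X_0)\ne1$, then $X$ normalises a proper parabolic subgroup $Q$ of $T$ with $X_0\le Q$ and $O_\ell(X_0)\le O_\ell(Q)$.
- (b) (Tits.) A proper subgroup of $T$ containing a Sylow $\ell$-subgroup has a nontrivial normal $\ell$-subgroup.
- (c) Let $P,Q$ be proper parabolic subgroups. Then $N_T(P)=P$, $F(P)=O_\ell(P)$, and $(P\cap Q)O_\ell(Q)$ is parabolic. If $O_\ell(P\cap Q)=1$, then $P\cap Q$ is a Levi complement of $Q$.

**Fact 4** (soluble maximal subgroups). Let $K$ be a soluble maximal subgroup of an almost simple group $G$, and suppose $K$ has a subgroup of index 2. Then $K_0$ is parabolic, or $K$ is in one of the eight *Lists* that open the subsections of §§5–6. In particular $|K_0|>2$.

This is a regrouping of [LZ, Tables 14–20]; see also [Bu]. For structures and maximality conditions we follow [At, BHR, KL, LSS]. For sporadic groups we follow the updated lists in [Wi, DLPP]. Facts about individual small or sporadic groups are from [At, Wi].

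## 3. Local structure

Lemma 2(a) and the first assertion of Lemma 3 have counterparts in [HLL]. We prove them afresh.

**Lemma 1.**

- (a) If $K$ normalises a subgroup $X\ne1$ not containing $T$, then $N_G(X)=K$. In particular $X\le K$, and $H$ does not normalise $X$.
- (b) $H_0$ is a proper subgroup of $T$ and is transitive on $\Gamma(v)$. So $|H_0|=d|B_0|$, $H=H_0B$, and the image of $H_0$ contains $\operatorname{soc}\bar H$.
- (c) Suppose $Z=1$. Then $H=C_H(N)B$, and every cyclic normal subgroup of $K$ meets $N$ trivially.
- (d) If $B$ centralises an involution of $B_0$, then so does $K$.

*Proof.* Part (a) holds because $K$ is maximal and $H\not\le K$.

(b) As $H$ is core-free, $H_0\ne T$. If $H_0\le N$, then $H_0=B_0\ne1$ is normal in both $H$ and $K$, contrary to (a). So $H_0$ induces a nontrivial normal subgroup of $\bar H$.

(c) If $N\ne1$, then $N^t$ centralises $N$ and acts nontrivially on $\Gamma(v)$. So $C_H(N)\trianglelefteq H$ is transitive on $\Gamma(v)$. If $C\trianglelefteq K$ is cyclic, then $C\cap N=(C\cap N)^t\le Z$.

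(d) The involutions of $B_0$ centralised by $B$ are odd in number, and $K/B$ permutes them. ∎

**Lemma 2.** In type (A) the following hold.

- (a) $H=V\rtimes B$, where $V\le T$ is elementary abelian of order $d$ and $C_B(V)=N$.
- (b) Every abelian normal subgroup of $\bar B$ is cyclic and semiregular on $V\setminus\{1\}$.
- (c) Either $K$ is the centraliser of an involution of $T$, or $B_0$ is supersoluble and $F(B_0)$ is abelian of odd order.
- (d) If $B$ is not supersoluble, then $\bar B$ is exceptional and $27\nmid|B:F(B)|$.

*Proof.* (a) Since $O_p(\bar B)=1$, we have $O_p(B)=1$ and so $O_p(N)=1$. By Lemma 1(c), the preimage of $\operatorname{soc}\bar H$ in $C_H(N)$ is a central extension of this socle. It is therefore nilpotent, and its Sylow $p$-subgroup $V$ maps isomorphically onto the socle.

Now $V$ is minimal normal in $H$. If $V\not\le T$, then $[V,H_0]=1$, so $B_0\le N$. Then $B_0=B_0^t\le Z=1$, which is false.

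(b) A group transitive on the nonzero vectors is a primitive linear group. Apply Clifford's theorem and Schur's lemma.

(c) A minimal normal subgroup of $B$ embeds in one of the two copies of $\bar B$, so it has prime order by (b). Thus Lemma 1(d) applies if $O_2(B_0)\ne1$.

Suppose $O_2(B_0)=1$. If $\bar B$ is exceptional, then $F(B')$ is a 2-group. So $F(B_0')=1$, and $B_0$ is abelian. Otherwise $\bar B$ is metacyclic and $B$ is supersoluble. For odd $r$, a noncyclic metacyclic $r$-group has a characteristic subgroup $C_r\times C_r$. So $O_r(\bar B)$ is cyclic by (b), and $O_r(B)$ is abelian.

(d) The first claim was just shown. Also $|B:F(B)|$ divides $|\bar B:F(\bar B)|^2$. ∎

**Lemma 3.** In types (R) and (P), $F(B)=O_p(B)$. Moreover:

- (a) In type (R), $B/O_p(B)$ is supersoluble and $B_0$ has an element of order $c$. If $p=2$, then $c\ge7$ and $c$ has a prime divisor greater than 3.
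- (b) In type (P), $B_0$ maps onto $p^2{:}GL_2(p)$.
- (c) In type (P) with $p=2$, either $N$ is a 2-group and $|K|_3=3$, or $|K|_3=|K_0|_3=9$ and $G$ has an element of order 21.
- (d) In type (P) with $p=3$, either $|K|_2=2^5$, or $|K|_2\in\{2^6,2^9\}$ and $G$ has an element of order 26.

*Proof.* Both $F(\bar B)$ and $Z$ are $p$-groups. So the first assertion, (a) and (b) follow from the subdirect product and Lemma 1(b). For the last claim of (a), note that $c$ has a divisor $2^f-1\equiv7\pmod 8$, which is not a power of 3.

In type (P), the action on $\Gamma(u)$ identifies $N^*=N/O_p(N)$ with a normal subgroup of $GL_2(p)$. The group $B$ acts on it by conjugation through all of $GL_2(p)$.

An element $x\in H$ of order $d$ centralises $N^*$, because $d\nmid|\operatorname{Aut}N^*|$. As $\bar H$ is simple, $H=NC_H(N^*)$. So $B$ induces only inner automorphisms on $N^*$. Hence $N^*$ is central in $GL_2(p)$ or equal to it. By coprime action, $C_N(x)$ covers $N^*$.

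Now (c) and (d) follow from $|K|=2|N||\bar B|$. For the claim about $K_0$, note that if $N^*=S_3$, then $[N,B_0]\le N_0$ has order divisible by 3. ∎

The next lemma is a standard degree bound.

**Lemma 4.** Let $V\langle y\rangle\le PGL_n(k)$ be a Frobenius group whose kernel $V$ is an elementary abelian $p$-group, with $p\ne\ell$. Then $|y|\le n+1$.

*Proof.* We may assume that $y$ is irreducible on $V$. Let $\hat V$ be the preimage of $V$ in $GL_n(k)$. If $\hat V$ is abelian, then $[\hat V,y]\cong V$. Its nontrivial weights on $k^n$ fall into $y$-orbits of length $|y|$, so $|y|\le n$.

Otherwise commutation defines a nondegenerate $y$-invariant symplectic form on $V$. Then $|V|=p^{2a}$ with $p^a\le n$. An irreducible cyclic subgroup of $Sp_{2a}(p)$ has order dividing $p^a+1$. ∎

## 4. The defining characteristic

**Proposition 5.** Let $T$ have Lie type. Either one of rows 1–5 holds, or $K_0$ is not parabolic and one of the following holds.

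- *Cross case:* $p\ne\ell$.
- *Levi case:* the type is (A), $p=\ell$, and $B_0$ is a Levi complement of a proper parabolic subgroup $Q$ with $V\le O_\ell(Q)$.

*Proof.* By Fact 3(a) and Lemma 1(a), $K_0$ is parabolic if and only if $O_\ell(K_0)\ne1$.

**Suppose first that $O_\ell(H_0)\ne1$.** Take $Q\ge H_0$ normalised by $H$, as in Fact 3(a). No element of $K\setminus B$ normalises $Q$, by Lemma 1(a). On the other hand, $K$ normalises $Q\cap Q^t$, which therefore lies in $K$. Hence
$$B_0=Q\cap K=Q\cap Q^t.$$

If $O_\ell(B_0)=1$, then $B_0$ is a Levi complement of $Q$, and $O_\ell(H_0)$ embeds as a normal subgroup of $\bar H$. Also $|O_\ell(K_0)|\le2$, so $K_0$ is not parabolic. This is the Levi case.

Otherwise $K_0$ is parabolic, so $|T:B_0|_\ell\le2$. Thus $B_0$ has index at most 2 in $B_0O_\ell(Q)$, and
$$O_\ell(Q)\le N_Q(B_0)=Q\cap K=B_0.$$
So $B_0=(K_0\cap Q)O_\ell(Q)$ is parabolic, and hence self-normalising. Therefore $B_0=K_0$, and $H_0$ is parabolic too.

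Let $K_0$ and $H_0$ correspond to sets $J\subset I$ of nodes of the Dynkin diagram. By maximality, $K$ is transitive on the nodes outside $J$, so there are at most three of them. Its index 2 subgroup $B$ preserves the nonempty proper subset $I\setminus J$. So there are exactly two such nodes $i,j$, they are interchanged by $t$, and $I=J\cup\{i\}$. In particular $T$ is untwisted. As $K_0$ is soluble, no two nodes of $J$ are adjacent.

The group induced by $H_0$ on $\Gamma(v)$ comes from the component of $I$ containing $i$, acting on the cosets of a parabolic subgroup. By Fact 2, this component is $A_1$, or is $A_2$ with $q\le3$.

If it is $A_1$, connectivity forces $J=\emptyset$, so $|O_\ell(B)|\ge q^3$. But the type is (R) with socle $L_2(q)$, so $|O_\ell(B)|\le q^2$, a contradiction.

So the component is $A_2$, and the diagram is a path $i-\circ-j$ or $\circ-i-j-\circ$ with single outer bonds. Hence $T$ is $L_4(q)$ or $L_5(q)$ with $q\le3$, or $F_4(2)$. These are rows 1–5.

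**Now suppose that $O_\ell(H_0)=1$.** If $K_0$ is not parabolic, then $O_\ell(B_0)=1$, and Lemmas 2(a) and 3 give $p\ne\ell$. Assume that $K_0$ is parabolic. Then $F(N_0)$ is a normal $\ell$-subgroup of $H_0$. So $N_0=1$, and $B_0$ embeds in $\bar B$.

By Fact 3(b), $\ell=2$ and $|K_0:B_0|=2$. This forces $q=2$, since for larger even $q$ parabolic subgroups are generated by elements of odd order. With our conventions $T$ now has 2-rank at least 4, so $\bar B$ has 2-rank at least 3. Hence $d=81$, or the type is (R) with $p=2$. In either case $K$ is not a $\{2,3\}$-group.

Over $\mathbb F_2$ this leaves only $K_0=[2^{11}]{:}(7\times S_3)$ in ${}^3D_4(2)$, and the type is (R) with $s=8$. But then $|\bar B|_2\le2^{10}<|B_0|_2$. ∎

## 5. The other infinite families of Lie type

### 5.1. The groups $L_2(q)$

*List.* $T=L_2(q)$, and $K_0$ is $D_{2(q\pm1)/e}$, $A_4$ or $S_4$. In the last case $q$ is prime or 9.

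We use Dickson's list of subgroups [Hu, II.8.27]. In the Levi case $B_0$ is irreducible on $O_\ell(Q)$. So $H_0=Q$, $d=q$ and $K_0=N_T(B_0)=D_{2(q-1)/e}$. This is row 6. Now assume $p\ne\ell$.

In type (A), $V$ has prime order $p\ge7$ and dihedral normaliser in $T$. So $|B_0:N_0|\le2$. As $Z=1$, we get $|B_0|\le4$ and $|K_0|\le8$. Then $q\in\{5,7,9\}$, and no such $p$ exists.

In the other types, $H_0$ is $A_5$ or a subfield subgroup. Since $p\ne\ell$, the pair $(H_0,B_0)$ is $(A_5,D_{10})$, or $(L_2(7),S_4)$ with $\ell=7$, or $(L_2(8),D_{18})$ with $q$ a power of 8. In the last two cases $|K_0:B_0|\le2$ forces $H_0=T$, which is false.

So $H_0=A_5$ and $K_0$ is $D_{10}$ or $D_{20}$. Hence $q\in\{9,11,19\}$.

- If $q=19$, then $K_0\ne B_0$, so $G=TH$. As $A_5$ is self-normalising in $PGL_2(19)$, we get $G=T$.
- If $q=9$ or $11$, then $K_0=B_0$, so $G\ne T$. Also $G\ne S_6$, in which $5{:}4$ is not maximal.

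These are rows 8 and 9.

### 5.2. Cyclic tori

*List.* $K_0=S.w$, where $S\trianglelefteq K$ is a cyclic maximal torus of order $m$ prime to $6w$. Here $T\le PGL_n(k)$, with the following parameters.

| $T$ | $m$ | $w$ | $n$ |
|---|---|---|---|
|$L_n^\epsilon(q)$, $n$ an odd prime|$\frac{q^n-\epsilon}{(q-\epsilon)(n,q-\epsilon)}\ge2n+1$|$n$|$n$|
|$Sz(q)$|$q-1$; $q\pm\sqrt{2q}+1$|2; 4|4|
|$Sp_4(q)$, $q\ge4$ even|$q^2+1$|4|4|
|${}^2G_2(q)$, $q\ge27$; $G_2(q)$, $q\ge9$|at least 19|6|7|
|${}^3D_4(q)$|$q^4-q^2+1$|4|8|
|${}^2F_4(q)$, $q\ge8$; $F_4(q)$, $q\ge4$|at least 37|12|26|
|$E_8(q)$|$\Phi_{15}(q)$, $\Phi_{30}(q)$|30|248|

Type (P) is impossible because $K_0$ is metacyclic. So $S\le B$ and $S\cap N=1$, by Lemma 1(c).

*Levi case.* The only listed torus lying in a proper parabolic subgroup is the torus of order $q-1$ in $Sz(q)$. Then $V$ is the centre of $O_2(Q)$, and we have row 7.

*Type (A), cross case.* By Lemma 2(b), $VS$ is a Frobenius group. Lemma 4 gives $m\le n+1$, which leaves two cases.

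- $T=Sz(8)$ and $m=5$. Then $d\in\{7,13\}$, so $m\nmid d-1$, a contradiction.
- $G=E_8(2)$ and $m=151$. Then $|B|$ is odd, so $d$ is even, contrary to $p\ne\ell$.

*Type (R).* Here $S$ is a Sylow $p$-subgroup of $B_0$, and hence of $H_0$. It is cyclic, $p\ge5$, and $S$ embeds in $O_p(\bar B)$. So $\operatorname{soc}\bar H=L_2(p)$ and $m=p$. Lemma 3(a) gives $m\le2w+1$.

This leaves $Sz(8)$ with $m=5$, and $L_3(4)$, $U_3(3)$, $U_3(5)$, $U_5(2)$. The first has no section $L_2(5)$. In the other four, $K$ is maximal only if $G$ contains $PGL_3(4)$ or $PGU_3(5)$. Then $O_3(B)\ne1$, contrary to Lemma 3.

### 5.3. Noncyclic tori

*List.* $K_0=S.W$, where $S\trianglelefteq K$ is a noncyclic maximal torus, as follows.

| $T$ | order of $S$ | $W$ |
|---|---|---|
|$L_3^\epsilon(q)$|$(q-\epsilon)^2/(3,q-\epsilon)$|$S_3$|
|$Sp_4(q)$, $q$ even|$(q\pm1)^2$|$D_8$|
|$P\Omega_8^+(q)$|$(q^2+1)^2/e^2$|$4\circ D_8$|
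|$G_2(q)$, $q=3^a\ge9$|$(q\pm1)^2$|$D_{12}$|
|${}^2G_2(q)$, $q\ge27$|$q+1$|$6$|
|$L_4^\epsilon(q)$|$(q-\epsilon)^3/(4,q-\epsilon)$|$S_4$|
|$P\Omega_8^+(q)$|$(q\pm1)^4/e^2$|$W(D_4)$|
|${}^3D_4(q)$|$(q^2\pm q+1)^2$|$SL_2(3)$|
|${}^2F_4(q)$, $q\ge8$|$(q+1)^2$; $(q\pm\sqrt{2q}+1)^2$|$GL_2(3)$; $[96]$|
|$F_4(q)$, $q$ even|$(q\pm1)^4$; $(q^2\pm q+1)^2$; $(q^2+1)^2$|$W(F_4)$; $3\times SL_2(3)$; $[96]$|
|$E_6^\epsilon(q)$|$(q^2+\epsilon q+1)^3/(3,q-\epsilon)$|$3^{1+2}.SL_2(3)$|
|$E_8(q)$|$(q^4-q^2+1)^2$|$[288]$|

In every case $|S|>9$, $|S|$ is odd or divisible by 4, and $K_0$ has no central involution. In the first three lines $S$ has rank 2. In the second, $G$ induces the diagram symmetry, and in the third it induces triality. From the sixth line on, $W$ has a section $A_4$.

**Types (A) and (R).** In type (R) the prime $p$ is odd, since otherwise $K_0$ would be a $\{2,3\}$-group. So in both types, Lemmas 2(c) and 3 show that $|S|$ is odd and $K_0$ has no section $A_4$. Only the first three lines remain.

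We claim that $S\cap N\ne1$. In type (A) this follows from Lemma 2(b). In type (R), $S$ is a $p$-group, so $W$ has an element of order $c$, and $c\le4$. Thus $\operatorname{soc}\bar H$ is $L_2(5)$, $L_2(7)$, $L_2(9)$ or ${}^2G_2(3)'$. In each case $O_p(\bar B)$ has no abelian subgroup of order greater than 9. This proves the claim.

Let $X$ be a minimal normal subgroup of $B$ inside $S\cap N$. As $X\times X^t\le S$, it has odd prime order $r$, and its $K$-orbit has length 2. By Lemma 1(c), $X\trianglelefteq H$.

Write $S=\mathbf S\cap T$, with $\mathbf S$ a maximal torus of the algebraic group. If no root were trivial on $X$, then $\mathbf S$ would be the connected centraliser of $X$. That would give $H_0\le N_T(S)=K_0$, which is false. So some root is trivial on $X$. The subgroups of order $r$ with this property are as follows.

- In $L_3^\epsilon(q)$ there are three: $\langle\operatorname{diag}(\lambda,1,1)\rangle$ and its images under $W$.
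- In $Sp_4(q)$, write the eigenvalues as $\lambda^{\pm1},\mu^{\pm1}$. There are four, given by $\lambda=1$, $\mu=1$ and $\mu=\lambda^{\pm1}$. They form two $W$-orbits, which the diagram symmetry interchanges.
- In $P\Omega_8^+(q)$, write the eigenvalues as $\lambda^{q^i},\mu^{q^i}$ for $0\le i<4$. There are six, given by $\lambda=1$, $\mu=1$ and $\mu=\lambda^{q^i}$. They form three $W$-orbits, which triality permutes cyclically.

So the $K$-orbit of $X$ has length 3, 4 or 6, a contradiction.

**Type (P), $p=3$.** Here $S$ is a 3-group and $B_0/S$ maps onto $GL_2(3)$. So 48 divides $|W|$, and $O^2(W)$ maps onto $SL_2(3)$. The latter fails for $W(D_4)$ and $W(F_4)$, where $O^2(W)$ has Sylow 2-subgroup $2^{1+4}$. Only ${}^2F_4(8)$ remains. There $|K|_2=16$, contrary to Lemma 3(d).

**Type (P), $p=2$.** Here $S$ is a 2-group. So $q$ is odd and $T$ is $L_3^\epsilon(q)$, $L_4^\epsilon(q)$, $G_2(9)$ or $P\Omega_8^+(q)$, with $|K_0|_3=3$ and $|K_0|\ge96$. By Lemma 3, $N$ is a 2-group and $|N_0|=|B_0|/24>1$.

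Let $A\le N_0$ be minimal normal in $H$. It is an irreducible $L_3(2)$-module, and is nontrivial by Lemma 1(d). So $|A|=2^3$ or $2^8$. Take $x\in H_0$ of order 7. Lemma 4, applied to $[A,x]\langle x\rangle$, excludes $L_3^\epsilon(q)$ and $L_4^\epsilon(q)$.

In the other two cases $T\le PSO_8(k)$. By irreducibility, the preimage $\hat A\le SO_8(k)$ of $A$ is elementary abelian or extraspecial. As the degree is 8, we get $|A|=8$ and $\hat A\cong2^4$.

The eight characters of $\hat A$ that are nontrivial on $-1$ form an affine space over the dual module $Y=A^*$. The element $x$ has orbits of lengths 1 and 7 on them, so each occurs exactly once in $k^8$. Hence $H_0$ lies in the monomial group $M=E{:}AGL_3(2)$. Here $E\cong2^6$ consists of the diagonal sign matrices of determinant 1, modulo $\pm1$.

Identify $E$ with the functions of degree at most 2 on the affine space, modulo constants. Then $A$ consists of the linear functions, $E/A\cong\Lambda^2Y^*\cong Y$, and commutation with a translation is differentiation. So $R=C_M(A)=E{:}Y$ has $R/A\cong Y\oplus Y$. In terms of the cross product $Y\times Y\to Y^*=A$, its commutator map is
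$$[(a,b),(a',b')]=a\times b'+a'\times b.\tag{1}$$

As $x$ has no nontrivial fixed point on $R$, every $x$-invariant subgroup of $R$ has order a power of 8. This applies to $N_0$. For $G_2(9)$, however, $|N_0|$ is 16 or 32. For $P\Omega_8^+(q)$ we have $|N_0|\ge(q\pm1)^4\ge2^8$, so $N_0=R$ and $H_0=M$.

In this last case $R\ne R^t$ by Lemma 1(a). So $R/Z_0$, the group induced by $R$ on $\Gamma(u)$, is the normal four-group of $S_4$. It is an absolutely irreducible $B_0$-module, so there is at most one nonzero $B_0$-map $Y\to R/Z_0$. Hence $Z_0$ contains the preimage $X$ of one of the three submodules $Y\oplus0$, $0\oplus Y$, $\{(a,a)\}$ of $R/A$.

Now $|X|=2^6$ and $|Z_0|=2^7$. So $X$ is the core of $Z_0$ in $H_0$, and $X\trianglelefteq H_0B=H$. By (1), $X$ is abelian, and each element of $R\setminus X$ centralises only $2^4$ elements of $X$. So $X$ is the unique abelian subgroup of index 2 in $Z_0$, and $X\trianglelefteq K$. This contradicts Lemma 1(a).

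### 5.4. The subgroups $3^2{:}Q_8$

*List.* $T=L_3^\epsilon(q)$ with $q\equiv\epsilon\pmod3$, and $K_0$ is $3^2{:}Q_8$ or $3^2{:}SL_2(3)$. Here $q$ is a prime, 4, or an odd power of 2. The group $K$ has a section $A_4$ if $q\equiv\epsilon\pmod9$, if $q=5$, or if $G\ge PGL_3^\epsilon(q)$.

Lemma 2(c) excludes type (A), because $B_0\ge3^2{:}4$ is not supersoluble. Lemma 3(b) excludes type (P). So the type is (R) with $p=3$, and $K$ has no section $A_4$. Thus $K_0=3^2{:}Q_8$, and $H_0$ has Sylow 3-subgroup $3^2$. This forces $\operatorname{soc}\bar H=L_2(9)$.

Since 5 divides $|T|$ and $q\ne5$, we have $q\equiv\pm1\pmod5$. Hence $q=4$, or $q$ is a prime with $\epsilon q\equiv4,16,31,34\pmod{45}$. In both cases $G/T$ is a 2-group. So $|H|_3=9$, and $N=1$ because $F(N)$ is a 3-group.

If $q=4$, then $A_6$ is maximal in $T$. So $H_0=A_6$, $B_0\ne K_0$ and $G=TH$. This is row 11.

Let $q$ be prime, so that $|G:T|\le2$. An element $y\in H_0$ of order 5 is real, so its lift of order 5 has eigenvalues $1,\zeta,\zeta^{-1}$. Therefore $y$ is not conjugate to $y^2$ in $\operatorname{Aut}T$, which forces $H\le PGL_2(9)$. As $K_0$ has no element of order 8, $H_0=L_2(9)$. Again $G=TH$, and we have row 10.

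## 6. The remaining groups

### 6.1. Metacyclic subgroups

*List.* $K=D_6\times D_{10}$ in $J_1$, or $K=r{:}w$ is a Frobenius group with $r$ prime. In the latter case, either $T=A_r$ with $r\ge7$, or $K$ is one of:

- $7{:}6$, $11{:}10$, $19{:}6$ in $J_1$, and $29{:}28$, $37{:}12$, $43{:}14$ in $J_4$;
- $37{:}18$, $67{:}22$ in $Ly$, $29{:}14$ in $Fi_{24}'$, and $29{:}28$ in $Fi_{24}$;
- $13{:}12$ in ${}^2F_4(2)$, $19{:}18$ in $J_3.2$, $31{:}30$ in $O'N.2$, and $41{:}40$ in $\mathbb M$.

Type (P) is impossible. For $D_6\times D_{10}$, Lemma 3 excludes type (R), and Lemmas 1(c) and 2(b) give $15\mid d-1\mid30$. But neither 16 nor 31 divides $|J_1|$. So $B=r{:}\frac w2$ is a Frobenius group, and $N=1$ by Lemma 1(c).

*Type (A).* If $T=A_r$, the soluble group $H$ normalises $O_r(K)$ by Galois's theorem [Hu, II.3.6], contrary to Lemma 1(a). In the other cases, note that $V$ is a free module for the Frobenius complement of $B$ [Is, Theorem 15.16]. So $w/2$ divides $f$, and the complement fixes a nonzero vector. Transitivity now gives $p^f-1=r$. Only $7{:}6$ in $J_1$ qualifies, and this is row 16.

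*Type (R).* Here $d=r+1$, so $w=r-1$ and $H=L_2(r)$. If $T=A_r$, then $L_2(r)$ acts on $r$ points, so $r=7$ or $11$ [Hu, II.8.28]. The group $J_1$ has abelian Sylow 2-subgroups, so it contains no $L_2(7)$. The group ${}^2F_4(2)$ has order prime to 7, so it contains no $L_2(13)$. In $J_4$ and $Fi_{24}'$, every maximal subgroup of order divisible by 29 is soluble. What remains is row 15.

### 6.2. The 2-local subgroups

*List.* Here $|O_2(K_0)|\ge4$. One case is $K_0=2.[2^8].5.4$ in ${}^2F_4(2)'$, which has a section $2^4{:}5$. In all other cases $K$ is a $\{2,3\}$-group and $K_0$ has a section $A_4$. They are as follows.

1. Those with $27\mid|K_0:F(K_0)|$. These are the types $S_4\wr S_3$ and $S_4\wr S_4$ in $A_{12}$ and $A_{16}$, the group $2^2.[2^73^2].S_3$ in $Co_3$, and the decomposition stabilisers in classical groups over $\mathbb F_3$ with at least three factors $SL_2(3)$ or $A_4$.
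2. $S_4$ and $GL_2(3)$ in $L_3(3)$; $4.S_4$ in $U_3(3)$; and subgroups with $|K_0|_3=9$ in $L_4(3)$, $U_4(3)$, $PSp_4(3)$ and $G_2(3)$.
3. The involution centralisers $2S_4$ in $M_{11}$ and $2^{1+4}{:}S_3$ in $M_{12}$.
4. Groups with no central involution: $(A_4\times3){:}2$ in $A_7$; $4^2{:}D_{12}$ and $A_4\times S_3$ in $M_{12}$; $2^{2+4}.[18]$ in $J_2$, $J_3$ and $McL$; $2^{4+4}.[36]$ in $He$; and $2^2.[2^8].S_3$ in ${}^2F_4(2)'$.

In types (R) and (P) we have $p=2$. So Lemma 3(a) excludes type (R). Lemmas 2(d) and 3(c) exclude case 1.

*Type (A).* The group $\bar B$ is exceptional, and Lemma 2(c) excludes case 4. The $\{2,5\}$-group would need $d=81$, which does not divide $|{}^2F_4(2)'|$. In cases 2 and 3 we have $d\in\{9,25,49\}$, and $d\mid|T|$ forces $d=9$.

In case 3, $|H_0|$ is then divisible by 27 for $M_{11}$ and by 864 for $M_{12}$. No proper subgroup of the respective group has such an order.

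Case 2 is now the Levi case, and the soluble Levi complement $B_0$ has a factor $A_1(3)$. This excludes $U_3(3)$. If $|K_0|_3=9$, there are two such factors. Then $T=L_4(3)$ and $B_0$ is irreducible on $O_3(Q)=3^4$, contrary to $|V|=9$. So $T=L_3(3)$, $B_0=K_0=GL_2(3)$ and $H_0=Q$. This is row 12.

*Type (P).* Here 7 divides $|T|$. For $U_4(3)$, $G_2(3)$, $A_7$, $J_2$ and $McL$, we have $9\mid|K|$ and $G$ has no element of order 21, contrary to Lemma 3(c). In $U_3(3)$, the index of $H_0$ would be at most 18, below the minimal degree 28.

In $He$, $|H_0|$ would be $2^9\cdot63$ or $2^{10}\cdot63$. By the orders of the maximal subgroups, $H_0$ would have index 15 in $2^2.L_3(4).S_3$. It would then involve $L_3(4)$, whose minimal degree is 21. This is impossible because $5\nmid|H_0|$.

### 6.3. Odd-local subgroups with a section $A_4$ or $2^4{:}5$

*List.* $F(K_0)$ is an $r$-group with $r$ odd, and $K_0$ has a section $A_4$ or $2^4{:}5$.

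1. $r\ge5$, and $T$ is $J_4$, $Co_1$, $Co_2$, $He$, $HN$, $Th$, $\mathbb M$ or ${}^2F_4(2)'$.
2. $r=3$, and $T$ is $A_9$, $A_{12}$, $U_5(2)$, $U_6(2)$, $U_9(2)$, $\Omega_8^+(2)$, $M_{12}$, $O'N$ or $HN$.
3. $r=3$, and $|K_0|_2$ is as follows: $2^4$ for ${}^3D_4(2)$ and $Th$; $2^6$ for $Suz$; $2^7$ for $F_4(2)$, $Co_1$ and $\mathbb B$; $2^8$ for $Fi_{22}$; and at least $2^{10}$ for $U_{12}(2)$, ${}^2E_6(2)$, $E_8(2)$ and $Fi_{23}$.

Lemmas 2(c) and 3 force type (P) with $r=p=3$. This excludes case 1, and also case 2, where $13\nmid|T|$. In case 3, the values of $|K|_2$ allowed by Lemma 3(d) leave only $Suz$ and $Fi_{22}.2$. Neither has an element of order 26.

### 6.4. The other odd-local subgroups

*List.* $F(K_0)$ is an $r$-group with $r$ odd, as follows.

1. $K_0=3^2{:}Q_8.2$ in $M_{11}$, or $K_0=5^2{:}D_{12}$ in $J_2$.
2. $F(K_0)$ is $3^{1+2}$ in $M_{12}$ or ${}^2F_4(2)'$, or $3^2.3^{1+2}$ in $J_3$. Here $K/F(K_0)$ is a 2-group.
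3. $F(K_0)=7^{1+2}$ in $He$, $O'N$ or $Fi_{24}'$.
4. $K=5^{1+2}{:}[2^5]$ in $HS.2$ or $Ru$, or $K_0=5^{1+2}{:}3{:}8$ in $McL$.

In case 1, $B_0$ is not supersoluble. In the other cases $F(B_0)$ is nonabelian. So Lemma 2(c) excludes type (A), and Lemma 3(b) excludes type (P). The type is therefore (R), with $p=r$.

For $M_{11}$ we get $d=10$ and $|H|=720$, which is row 13. For $J_2$ we get $d=6$ or $26$. The first makes $K$ a $\{2,5\}$-group, and the second does not divide $|J_2|$.

In cases 2–4, $O_p(B)$ is nonabelian, so $d=s^3+1$. As $|B|_r<r^6$, we have $s=r$. In cases 2 and 3, $d$ is 28 and 344 respectively, and does not divide $|T|$.

In case 4, $\operatorname{soc}\bar H=U_3(5)$. As $|H|_5=5^3$ and $F(N)$ is a 5-group, $N=1$. In $McL$ the subgroup $U_3(5)$ is maximal, so $H_0=U_3(5)$ and $|K_0:B_0|=3$, which is false. In $HS.2$ and $Ru$ we get $|H|=63|K|=2|U_3(5)|$, which is row 14.

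This exhausts Fact 4 and proves the theorem. ∎

## 7. Every row occurs

Suppose $K$ is maximal, $H$ is core-free, $|K:H\cap K|=2$, and $H$ is 2-transitive on the cosets of $H\cap K$. Then the coset graph is edge-primitive and 2-arc-transitive.

In rows 1–5, 7 and 12, the subgroups identified in the proof have these properties. Row 6 is realised by $PGL_2(q)$ on the complete graph with $q+1\ge8$ vertices. In every other row, the subgroup $H$ exists by [At, BHR, Wi], and it contains a Sylow subgroup $P$ of $G$ with $K=N_G(P)$. The group $H$ is 2-transitive on its conjugates of $P$, and comparing orders gives $|K:N_H(P)|=2$.
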